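\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Liouville theorems with Dirichlet and mixed conditions]{Liouville theorems for critical $p$-Laplacian equations with Dirichlet and mixed boundary conditions and no assumption at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
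We consider $-\Delta_p^Hu=u^q$, where $\Delta_p^H$ is the Finsler $p$-Laplacian, $1<p<N$ and $p-1<q\le p^*-1$. We prove that the Dirichlet problem has no positive solution in any Lipschitz epigraph, and in particular in any proper convex cone. We prove the same for mixed Dirichlet--Neumann problems in convex cones containing a line, including the Zaremba problem in a half-space with a Lipschitz interface. The critical exponent is allowed, and the solution is not assumed to have finite energy, to be bounded or monotone, or to satisfy a growth condition. The proof uses no reflection and no Kelvin transform. It rests on two local estimates with universal constants: a Harnack inequality of Schoen type up to the Neumann boundary, and an estimate of Carleson type at the Dirichlet boundary which holds even if bubbles accumulate there.
\end{abstract}
\maketitle

{\small\noindent{\bf Keywords:} Finsler $p$-Laplacian; critical exponent; Liouville theorems; convex cones; Lipschitz epigraphs; mixed boundary conditions.}

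\section{Introduction}

\subsection{Background and setting of the problem}
This paper deals with nonnegative solutions of
\begin{equation}\label{main}
\left\{\begin{aligned}
&-\Delta_p^Hu=u^q&&\text{in }\cC\setminus D,\\
&u=0&&\text{on }D,\\
&\ba(\nabla u)\cdot\nu=0&&\text{on }\partial\cC\setminus D.
\end{aligned}\right.
\end{equation}
Here $\cC\subseteq\R^N$ is an open convex cone, possibly $\R^N$ itself, and $D\subset\overline{\cC}$ is closed. Throughout the paper
\[
N\ge2,\qquad 1<p<N,\qquad p-1<q\le p^*-1,\qquad p^*=\frac{Np}{N-p}.
\]
The function $H\in C^2(\R^N\setminus\{0\})$ is a norm such that $H^2$ is uniformly convex, and
\[
L(\xi)=\tfrac1pH(\xi)^p,\qquad \ba=\nabla L,\qquad \Delta^H_pu=\dv\ba(\nabla u).
\]
When $D\neq\emptyset$ we assume that $\cC=\R\times\cC'$. We write $x=(x_1,x')$, fix a Lipschitz function $\psi:\R^{N-1}\to\R$, and take $D$ of one of the following two types:
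\begin{align*}
&\text{(A)}\quad D=\{x\in\overline{\cC}:\ x_1\le\psi(x')\};\\
&\text{(B)}\quad D=\{x\in\partial\cC:\ x_1\le\psi(x')\},\quad\text{where }\cC\ne\R^N.
\end{align*}
Type (A) with $\cC=\R^N$ is the Dirichlet problem in an arbitrary Lipschitz epigraph. Type (B) with $\cC$ a half-space is the Zaremba problem. The two types together contain the problem in a wedge of any opening in $(0,\pi]$ with one Dirichlet face and one Neumann face.

\begin{defn}
Let $B$ be an open ball or $\R^N$. A \emph{test function in $B$} is a bounded function in $W^{1,p}(\cC)$ whose support is a compact subset of $B$. A function \emph{vanishes on $D$} if it is zero a.e.\ on $D$ for type (A), and if its trace is zero on $D$ for type (B). A \emph{solution of \eqref{main} in $B$} is a function $0\le u\in W^{1,p}_{loc}(\overline{\cC}\cap B)$ which vanishes on $D$ and satisfies
\[
\int_{\cC}\ba(\nabla u)\cdot\nabla\varphi=\int_{\cC}u^q\varphi
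\]
for all test functions $\varphi$ in $B$ that vanish on $D$. It is \emph{positive} if $u>0$ a.e.\ in $(\cC\setminus D)\cap B$.
\end{defn}

The case $D=\emptyset$ has been studied intensively. In $\R^N$, with the Euclidean norm, the subcritical Liouville theorem is due to Gidas and Spruck \cite{GS1} and to Serrin and Zou \cite{SZ}. At the critical exponent, Ciraolo, Figalli and Roncoroni \cite{CFR} classified the finite-energy solutions for general $H$ and $\cC$. In $\R^N$ the energy assumption was removed for $p=2$ in \cite{CGS}, for restricted ranges of $p$ in \cite{CMR,Ou}, and for all $p$ by Zhang \cite{Zh} (Euclidean norm) and Le \cite{Le} (general norms). For convex cones, Chen, Dai, Gui and Luo \cite{CDGL} obtained the subcritical Liouville theorem, and the critical classification without finite energy when $H$ is Euclidean and $p>\frac{N+1}3$. Their paper is the starting point of ours.

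Much less is known in the presence of a Dirichlet boundary, although this is the other limit problem that arises in blow-up analysis. For the Laplacian, Gidas and Spruck \cite{GS2} proved nonexistence in the half-space up to and including the critical exponent. Cone-like domains were treated by Dai and Qin \cite{DQ}, and the Zaremba problem with a flat interface in \cite{BGP,DG}. The basic tools in this theory are the Kelvin transform and moving planes or spheres. For the Euclidean $p$-Laplacian, which has no Kelvin transform, the half-space theorem is known for subcritical $q$ (Zou \cite{Zou}), and at the critical exponent for solutions with finite energy (Mercuri and Willem \cite{MW}). There are also results under boundedness assumptions on $u$ or $\nabla u$, see \cite{FMS}. The work on epigraphs, from Esteban and Lions \cite{EL} to \cite{BFS}, likewise imposes conditions on the solution. For a general norm $H$, reflections are not available either. We are thus led to the following question.

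\smallskip
\emph{Can \eqref{main} have a positive solution when $D$ is of type {\rm(A)} or {\rm(B)}, $q\le p^*-1$, and nothing is assumed at infinity?}

\subsection{Main results}
The answer is negative in all cases.

\begin{thm}\label{thmL}
Let $1<p<N$ and $p-1<q\le p^*-1$, and let $D$ be of type {\rm(A)} or {\rm(B)}. Then every nonnegative solution $u\in W^{1,p}_{loc}(\overline{\cC})$ of \eqref{main} is identically zero.
\end{thm}

\begin{rem}
To our knowledge, the case $q=p^*-1$ is new already for the Euclidean $p$-Laplacian, $p\ne2$, in a half-space with the Dirichlet condition. The Lipschitz constant of $\psi$ is arbitrary, and $\psi$ need not be bounded below. Some condition on $D$ is necessary: there are bubbles when $D=\emptyset$, and one-dimensional solutions in a slab. We do not treat supercritical exponents or sign-changing solutions.
\end{rem}

Theorem \ref{thmL} follows from two local estimates. We write $\cC_r(x)=\cC\cap B_r(x)$, and we let $n$ be the dimension in which $q$ is critical:
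\[
n=\frac{p(q+1)}{q+1-p},\qquad\text{that is,}\qquad q+1=\frac{np}{n-p}.
\]
Thus $n\ge N$, with equality exactly when $q=p^*-1$. The first estimate holds away from $D$.

\begin{thm}\label{thmH}
Let $\cC$ be any open convex cone and $x_0\in\overline{\cC}$. Let $u$ be a positive solution of \eqref{main} with $D=\emptyset$ in $B_{4r}(x_0)$, and put $m=\inf_{\cC_r(x_0)}u$. Then
\begin{equation}\label{grad}
|\nabla u|^p+u^{q+1}\le C\Big(\frac mr\Big)^p\Big(\frac um\Big)^{\frac{p(n-1)}{n-p}}\qquad\text{a.e. in }\cC_{2r}(x_0),
\end{equation}
\begin{equation}\label{schoen}
m^{p-1}\sup_{\cC_{2r}(x_0)}u\le Cr^{p-n},\qquad\int_{\cC_r(x_0)}\big(|\nabla u|^p+u^{q+1}\big)\le Cr^{N-n},
\end{equation}
where $C=C(N,p,q,H,\cC)$.
\end{thm}

\begin{rem}
For $\cC=\R^N$ and $q=p^*-1$, the first inequality in \eqref{schoen} is Schoen's Harnack inequality when $p=2$ (see \cite{LZ}), and it is due to Zhang \cite{Zh} and Le \cite{Le} in general. Their argument uses a Pohozaev identity and an expansion at isolated singularities. We need the estimate up to the nonsmooth boundary of $\cC$, and we give a proof that uses neither tool. As a by-product, letting $r\to\infty$ in \eqref{schoen} shows that every solution of the critical Neumann problem in $\cC$ has finite energy. The classification in \cite{CFR} therefore applies to it, for every $H$ and $p$ considered here.
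\end{rem}

The second estimate holds at $D$. Put
\[
\Omega=\overline{\cC}\setminus D,\qquad \Gamma=\{x\in D:x_1=\psi(x')\},\qquad d=\dist(\cdot,D),\qquad d_\Gamma=\dist(\cdot,\Gamma).
\]
The set $\Gamma$ is the Dirichlet boundary for type (A) and the Dirichlet--Neumann interface for type (B). For $x\in\Omega$ let $\underline u(x)$ be the infimum of $u$ on $\cC_{d(x)/4}(x)$.

\begin{thm}\label{thmB}
Let $D$ be of type {\rm(A)} or {\rm(B)}. There are constants $\Lambda$ and $C$, depending only on $N,p,q,H,\cC$ and $\operatorname{Lip}\psi$, with the following property. If $z\in\Gamma$ and $u$ is a positive solution of \eqref{main} in $B_{\Lambda R}(z)$, then
\begin{equation}\label{carl}
\frac1\delta\int_{\Omega\cap B_R(z)\cap\{d_\Gamma<\delta\}}\Big(\frac{\underline u}{d}\Big)^p\le CR^{N-1-n}\qquad\text{for }0<\delta\le R.
\end{equation}
\end{thm}

The right-hand side of \eqref{carl} tends to zero as $R\to\infty$, and this gives Theorem \ref{thmL}.

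\smallskip
We now describe the difficulties and the ingredients of the proof.

The starting point is the Rellich--Pohozaev identity for translations in $x_1$, as in \cite{EL,MW}; see \cite{JK} for its use in Lipschitz domains. It expresses a nonnegative boundary term, which we treat as a measure $\mu$, through the stress of $u$ tested against the gradient of a cut-off function. For type (B), $\mu$ is the analogue of the energy release rate of fracture mechanics \cite{Ri}. If the energy is finite, the cut-off term disappears at infinity. Otherwise there may be arbitrarily many bubbles near $D$. Each of them carries a fixed amount of energy and may contribute very little to $\mu$, so the cut-off term cannot be absorbed by estimating it with the energy.

We therefore use cut-off functions that are locally constant wherever $u$ concentrates. Theorem \ref{thmH} provides them on each Whitney ball. The cut-off term is then controlled by $(\underline u/d)^p$ instead of $|\nabla u|^p$. Next, we bound $\mu$ from below in terms of $\underline u$, at every scale, by sliding $D$ through a condenser. This replaces the Hopf lemma, which fails in our setting. The two bounds have the same homogeneity, and an absorption argument gives \eqref{carl}.

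For Theorem \ref{thmH} we use the $P$-function from \cite{CFR,Ou,CG,Zh,Le}, whose differential inequality goes back to the identities of \cite{SZ}. We select a point at which $P$ is almost maximal, in the manner of \cite{PQS,Zh}, and propagate this information with the weak Harnack inequality.

\smallskip
Section 2 contains the basic tools. Section 3 proves local regularity up to $\partial\cC$ and the integral inequality for $P$. Theorem \ref{thmH} is proved in Section 4, and Theorems \ref{thmB} and \ref{thmL} in Section 5.

The letters $c$ and $C$ denote positive constants which, unless stated otherwise, depend only on $N,p,q,H,\cC$ and $\operatorname{Lip}\psi$. We write $X\approx Y$ if $cY\le X\le CY$, and $p'=p/(p-1)$. Suprema and infima over sets of positive measure are essential ones.

\section{Preliminaries}

Let $H_0$ be the dual norm of $H$. The following facts are standard, see \cite{CFR,CDGL}. For $\xi\neq0$ the matrix $\nabla\ba(\xi)$ is symmetric with eigenvalues $\approx|\xi|^{p-2}$, and
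\[
\ba(\xi)\cdot\xi=H(\xi)^p,\qquad\nabla\ba(\xi)\xi=(p-1)\ba(\xi),\qquad H_0(\ba(\xi))=H(\xi)^{p-1}.
\]
Moreover,
\begin{equation}\label{breg}
\cB(\xi,\eta):=L(\xi)-L(\eta)-\ba(\eta)\cdot(\xi-\eta)\approx(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.
\end{equation}
In particular $\cB(\xi,\eta)\approx\cB(\eta,\xi)$, and $\ba$ is strictly monotone.

For $x\in\overline{\cC}$ and $r>0$, the convex set $\cC_r(x)$ contains a ball of radius $cr$. Hence the Poincar\'e and trace inequalities hold in $\cC_r(x)$ with uniform constants after scaling. A dilation about any point maps $\cC$ to a translate of $\cC$, so it does not affect our constants.

We call $w$ a \emph{supersolution} in $\cC_R(x)$ if $\int_{\cC}\ba(\nabla w)\cdot\nabla\varphi\ge0$ for all test functions $\varphi\ge0$ in $B_R(x)$. These need not vanish on $\partial\cC$. We use the same terminology for linear operators in divergence form, with $W^{1,2}$ in place of $W^{1,p}$.

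\begin{lem}\label{WH}
Let $x\in\overline{\cC}$, $0<r<R$ and $0<\gamma<\frac{N(p-1)}{N-p}$. Every supersolution $w\ge0$ in $\cC_R(x)$ satisfies
\[
\Big(\fint_{\cC_r(x)}w^\gamma\Big)^{1/\gamma}\le C\inf_{\cC_r(x)}w,
\]
where $C$ also depends on $\gamma$ and $R/r$. The same holds with $\gamma=1$ for supersolutions of a uniformly elliptic operator $\dv(\widetilde A\nabla\cdot)$ with measurable coefficients, with $C$ depending also on the ellipticity constants.
\end{lem}

\begin{proof}
If $\cC\ne\R^N$, then $\cC$ is a Lipschitz epigraph. Flatten it by a bi-Lipschitz shear and reflect $w$ evenly. The result is an interior supersolution of an equation with measurable coefficients and the same growth and coercivity, so Trudinger's weak Harnack inequality \cite{Tr} applies. A chain of small balls centered in the convex set $\cC_r(x)$ gives the statement for every ratio $R/r$.
\end{proof}

In particular, the infima of $w$ over any two subsets of $\cC_r(x)$ of measure at least $cr^N$ are comparable. The same reduction gives the local maximum estimate for subsolutions up to $\partial\cC$.

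Solutions of \eqref{main} are locally bounded. This follows from the usual Brezis--Kato--Moser iteration (see \cite[Lemma 2.1]{CFR}), whose test functions $\eta^pu\min\{u,k\}^\beta$ vanish on $D$. By the reduction above they are continuous in $\overline{\cC}\setminus D$. By Lemma \ref{WH}, a positive solution is locally bounded away from zero there.

\begin{lem}\label{sphere}
Let $x\in\overline{\cC}$. Let $t>0$ be a Lipschitz function on $\cC_2(x)$ with $|\nabla t|\le K$ and $\int_{\cC_2(x)}t^{\frac12-N}\le K$. Then there is $\varrho\in[\frac54,\frac74]$ such that $t\ge c(K)>0$ on $\overline{\cC}\cap\partial B_\varrho(x)$.
\end{lem}

\begin{proof}
Consider $k$ spheres with center $x$ and radii in $[\frac54,\frac74]$, spaced $\frac1{2k}$ apart. Suppose that each contains a point of $\overline{\cC}$ at which $t<1/k$. The balls of radius $\frac1{4k}$ about these points are disjoint, and $t\le(K+1)/k$ on them. Hence $K\ge c(K)\,k\cdot k^{-N}k^{N-\frac12}$, which is false for $k$ large in terms of $K$.
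\end{proof}

\section{Local second order regularity and an integral inequality in convex cones}

For a vector field $b$ we write $\nabla b=(\partial_jb_i)_{ij}$. The next lemma is a weighted form of the Gaffney inequality in convex domains, see \cite{Mi}. We include a proof.

\begin{lem}\label{gaff}
Let $b\in W^{1,2}\cap L^\infty(\cC_R(x);\R^N)$ satisfy $b\cdot\nu=0$ on $\partial\cC\cap B_R(x)$, and put $M=\nabla b$. For every bounded $0\le\varphi\in W^{1,2}(\cC)$ with compact support in $B_R(x)$,
\begin{equation}\label{reilly}
\int_{\cC}\varphi\big(\tr M^2-(\dv b)^2\big)+\int_{\cC}(Mb-b\dv b)\cdot\nabla\varphi\le0.
\end{equation}
\end{lem}

\begin{proof}
Let $G=\cC_R(x)$, and let $V\in W^{1,2}(G;\R^N)$ satisfy $V\cdot\nu=0$ on $\partial G$. We claim that
\begin{equation}\label{g0}
\int_G\tr\big((\nabla V)^2\big)\le\int_G(\dv V)^2.
\end{equation}
For smooth convex domains this follows from \cite[Theorem 3.1.1.1]{Gr}. Exhaust $G$ by smooth convex domains $G_k$. Let $\pi_k\in W^{2,2}(G_k)$ have mean zero and solve
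\[
\Delta\pi_k=c_k:=\fint_{G_k}\dv V\quad\text{in }G_k,\qquad\partial_\nu\pi_k=V\cdot\nu\quad\text{on }\partial G_k.
\]
Then $c_k\to0$. The $G_k$ are uniformly Lipschitz, so $\pi_k$ extends to $G$ with $W^{1,2}$ norm at most $C\|\nabla\pi_k\|_{L^2(G_k)}$. Therefore
\[
\int_{G_k}|\nabla\pi_k|^2=-\int_{G\setminus G_k}\dv(\pi_kV)=o(1)\|\nabla\pi_k\|_{L^2(G_k)},
\]
and $V_k=V-\nabla\pi_k$ tends to $V$ in $L^2_{loc}(G)$. For any matrix $X$ we have $|X|^2-\tr X^2=\frac12|X-X^T|^2$. So the smooth case gives
\[
\int_{G_k}|\nabla V_k|^2\le\int_{G_k}\Big((\dv V-c_k)^2+\tfrac12|\nabla V-\nabla V^T|^2\Big),
\]
and \eqref{g0} follows by weak lower semicontinuity.

Taking $V=\eta b$ in \eqref{g0} gives \eqref{reilly} with weight $\eta^2$. Choose $\eta=\chi\sqrt{\varphi+\varepsilon}$, where $\chi\in C_c^\infty(B_R(x))$ equals $1$ on the support of $\varphi$, and let $\varepsilon\to0$.
\end{proof}

We use the following global result. Let $G$ be a bounded open convex set, and let $w\in W^{1,p}(G)$ solve $-\Delta_p^Hw=f\in L^\infty(G)$ with $\ba(\nabla w)\cdot\nu=0$ on all of $\partial G$. Then $\ba(\nabla w)\in W^{1,2}(G)$ by \cite[Theorem 2.2]{ACCFM}, and $\nabla w\in L^\infty(G)$ by \cite[Theorem 1.4]{AC}. Here is a local version.

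\begin{prop}\label{reg}
Let $x\in\overline{\cC}$, and let $w\in W^{1,p}(\cC_R(x))$ solve $-\Delta^H_pw=f\in L^\infty(\cC_R(x))$ with $\ba(\nabla w)\cdot\nu=0$ on $\partial\cC\cap B_R(x)$. Then $\ba(\nabla w)\in W^{1,2}\cap L^\infty(\cC_r(x))$ for every $r<R$.
\end{prop}

\begin{proof}
Let $G=\cC_R(x)$ and $r<r'<R$. The functional $\zeta\mapsto\int_G(\ba(\nabla w)\cdot\nabla\zeta-f\zeta)$ on $W^{1,p}(G)$ annihilates every $\zeta$ that vanishes in $G\setminus B_{r'}(x)$. By reflexivity and the Hahn--Banach theorem, it is a norm limit of functionals $\zeta\mapsto\int_Gf_j\zeta$, where $f_j$ is bounded and vanishes in $B_{r'}(x)$. Taking $\zeta=1$ gives $\int_G(f+f_j)\to0$. After subtracting small constants on $G\setminus B_{r'}(x)$, we may assume that these integrals are zero.

Let $w_j$ solve the Neumann problem in $G$ with datum $f+f_j$. By \eqref{breg}, $\nabla w_j\to\nabla w$ in $L^p(G)$. By the global result, $b_j=\ba(\nabla w_j)\in W^{1,2}\cap L^\infty(G)$. It remains to bound $b_j$ in $\cC_r(x)$ independently of $j$.

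Put $M_j=\nabla b_j$ and $Y_j=H_0(b_j)^2=H(\nabla w_j)^{2p-2}$. The set $\{b_j\ne0\}$ is open by interior $C^1$ regularity. On it $w_j\in W^{2,2}_{loc}$ and $M_j=\nabla\ba(\nabla w_j)\nabla^2w_j$. This is the product of a positive definite matrix of bounded condition number and a symmetric matrix. Consequently
\[
\tr M_j^2\ge c|M_j|^2,\qquad M_jb_j=\widetilde A_j\nabla Y_j,\qquad\text{where }\widetilde A_j=\frac{\nabla\ba(\nabla w_j)}{(2p-2)H(\nabla w_j)^{p-2}}.
\]
On $\{b_j=0\}$ both $M_j$ and $\nabla Y_j$ vanish a.e., and we put $\widetilde A_j=\mathrm{Id}$ there. For $\varphi\geq0$ supported in $B_{r'}(x)$, Lemma \ref{gaff} gives
\[
c\int_{\cC}\varphi|M_j|^2+\int_{\cC}(\widetilde A_j\nabla Y_j+fb_j)\cdot\nabla\varphi\le\int_{\cC}\varphi f^2.
\]
Since $|b_j|\le C(1+Y_j)$, the function $1+Y_j$ is a subsolution of a uniformly elliptic linear equation whose coefficients are bounded independently of $j$. The integrals $\int_G(1+Y_j)^{1/2}$ are bounded. The local maximum estimate therefore bounds $Y_j$ on compact subsets of $\overline{\cC}\cap B_{r'}(x)$. Taking $\varphi=\eta^2$ and using Young's inequality, we then bound $M_j$ in $L^2(\cC_r(x))$.
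\end{proof}

Let $u$ be a positive solution in a ball $B$, with $D=\emptyset$, and put $v=u^{-p/(n-p)}$ and $b=\ba(\nabla v)$. A direct computation gives
\begin{equation}\label{veq}
\dv b=nP\ \text{ in }\cC\cap B,\qquad b\cdot\nu=0\ \text{ on }\partial\cC\cap B,\qquad P:=\frac1v\Big(\frac{H(\nabla v)^p}{p'}+\lambda\Big),
\end{equation}
with $\lambda=\frac1n(\frac p{n-p})^{p-1}$. We shall allow any $\lambda>0$, because of two scalings that preserve the form of \eqref{veq}. The map $v\mapsto kv$ replaces $(P,\lambda)$ by $(k^{p-1}P,k^p\lambda)$. The map $v\mapsto s^{-p'}v(x_0+s\,\cdot)$ preserves the values of $P$ and replaces $\lambda$ by $s^{-p'}\lambda$.

By Proposition \ref{reg}, $v$ is locally Lipschitz in $\overline{\cC}\cap B$, and $b$ is locally in $W^{1,2}\cap L^\infty$ there. So is $P$, since $H(\nabla v)^p=H_0(b)^{p'}$. As $\dv b>0$, we have $b\ne0$ a.e. Thus $A=\nabla\ba(\nabla v)$ is defined and positive definite a.e. Put
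\[
P^*(x)=\lim_{r\to0}\ \sup_{\cC_r(x)}P,\qquad x\in\overline{\cC}\cap B.
\]
This function is upper semicontinuous, and $P\le P^*$ a.e. The next inequality is a local anisotropic relative of those in \cite[Proposition 2.3]{Ou} and \cite[Section 5]{CDGL}.

\begin{prop}\label{sub}
For every bounded $0\le\varphi\in W^{1,2}(\cC)$ with compact support in $B$,
\begin{equation}\label{Psub}
\int_{\cC}v^{2-n}A\nabla P\cdot\nabla\varphi\le0.
\end{equation}
If $x\in\overline{\cC}$ and $B_\varrho(x)\Subset B$, there is $y\in\overline{\cC}\cap\partial B_\varrho(x)$ with $P^*(y)\ge P^*(x)$.
\end{prop}

\begin{proof}
Let $M=\nabla b=A\nabla^2v$ and $E=M-P\,\mathrm{Id}$. Differentiating $vP$ gives $v\nabla P=(p-1)\nabla^2v\,b-P\nabla v$. Since $A\nabla v=(p-1)b$, it follows that
\begin{equation}\label{Eb}
vA\nabla P=(p-1)Eb,\qquad Eb\cdot\nabla v=v\,b\cdot\nabla P.
\end{equation}
In particular $A\nabla P\in L^2_{loc}$. The eigenvalues of $M$ are real, so $\tr M^2\ge(nP)^2/N\ge nP^2$.

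In \eqref{reilly} write $Mb-b\dv b=Eb-(n-1)Pb$ and integrate the last term by parts. This gives
\[
\int_{\cC}\big(Eb\cdot\nabla\varphi+(n-1)\varphi\,b\cdot\nabla P\big)\le\int_{\cC}\varphi\,(nP^2-\tr M^2)\le0.
\]
Replace $\varphi$ by $v^{1-n}\varphi$. By \eqref{Eb} the terms without $\nabla\varphi$ cancel, and we obtain \eqref{Psub}.

If the last assertion fails, there is $k<P^*(x)$ such that $P<k$ a.e.\ near $\overline{\cC}\cap\partial B_\varrho(x)$. Test \eqref{Psub} with $(P-k)_+\mathbf 1_{B_\varrho(x)}$. It follows that $(P-k)_+$ is constant in $\cC_\varrho(x)$, hence zero. This contradicts $k<P^*(x)$.
\end{proof}

\section{The Harnack inequality of Schoen type in convex cones}

The main step is to show that $v$ must grow like a bubble around a point at which $P$ is almost maximal.

\begin{lem}\label{gap}
There are $\varepsilon,c\in(0,1)$, independent of $\lambda$, with the following property. Let $x_0\in\overline{\cC}$, let $v$ solve \eqref{veq} in $B_R(x_0)$, and suppose that
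\[
\sup_{\cC_R(x_0)}P<Q,\qquad P^*(x_0)\ge(1-\varepsilon)Q.
\]
Then $\sup_{\cC_R(x_0)}v\ge c\,Q^{\frac1{p-1}}R^{p'}$.
\end{lem}

\begin{proof}
By scaling we may take $Q=1$. We omit the center $x_0$ from the notation. Since $\inf v\ge\lambda/\sup P>\lambda$, we can write $v=\lambda+t^{p'}/p'$ with $\inf t>0$. Then
\begin{equation}\label{tP}
b=t\,\ba(\nabla t),\qquad 1-P=\frac{t^{p'}}{t^{p'}+p'\lambda}\big(1-H(\nabla t)^p\big).
\end{equation}
Hence $H(\nabla t)^p\le P\le1$, and
\[
\dv\big(t^{1-N}\ba(\nabla t)\big)=\dv(t^{-N}b)=t^{-N}\big(nP-NH(\nabla t)^p\big)\ge0.
\]
As $b\cdot\nu=0$, this says that $t^{-\frac{N-p}{p-1}}$ is a supersolution in $\cC_R$.

It suffices to prove that $\sup_{\cC_R}t\ge\delta R/8$ for a constant $\delta\in(0,1)$. Suppose that this fails. The function $s\mapsto s^{-1}\sup_{\cC_s}t$ is continuous, tends to $\infty$ as $s\to0$, and is less than $\delta$ on $[R/8,R]$. Rescale so that the largest $s$ at which it equals $\delta$ becomes $1$. Then $R>8$ and
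\[
\sup_{\cC_1}t=\delta,\qquad t\le8\delta\ \text{ in }\cC_8.
\]

\emph{Step 1: $P$ is small on average.} We have $|b|\le C\delta$ in $\cC_8$. Testing $\dv b=nP$ with a cut-off function gives $\fint_{\cC_1}P\le C_0\delta$. We fix $\delta$ so that $C_0\delta<\frac14$. Then
\begin{equation}\label{half}
|\cC_1\cap\{P<\tfrac12\}|\ge\tfrac12|\cC_1|.
\end{equation}
In particular $p'\lambda\le1$, because otherwise \eqref{tP} would give $P\ge\frac12$ in $\cC_1$. From now on constants may depend on $\delta$, but not on $\varepsilon$.

\emph{Step 2: segments on which $t$ is not small.} Lemma \ref{WH} gives $\int_{\cC_2}t^{\frac12-N}\le C$. By Lemma \ref{sphere} and Proposition \ref{sub}, there is $y\in\overline{\cC}\cap B_2$ with
\[
t(y)\ge c,\qquad P^*(y)\ge1-\varepsilon.
\]
The function $t^{-1}$ is bounded by $C$ in a ball of fixed radius about $y$, and $\int_{\cC_2}t^{-1}\le C$. Polar coordinates about $y$ and the convexity of $\cC_2$ therefore give
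\[
\int_{\cC_1}\Big(\int_{[y,z]}t^{-1}\,d\mathcal H^1\Big)dz\le C\int_{\cC_2}t(x)^{-1}|x-y|^{1-N}dx\le C.
\]
Along each segment, the derivative of $\log t$ is bounded by $C/t$. By Chebyshev's inequality there are a constant $\tau>0$ and a set $S\subset\cC_1$ with $|S|\ge\frac34|\cC_1|$ such that $t\ge2\tau$ on $[y,z]$ for all $z\in S$. Fix a constant $r_0\in(0,1)$ so small that $t\ge\tau$ in $\cC_{4r_0}(x)$ for every $x$ on one of these segments.

\emph{Step 3: $P$ is close to $1$ on most of $S$.} Put
\[
\kappa=\frac{\tau^{p'}}{2(\tau^{p'}+1)}<\frac12,\qquad w=\min\{1-P,\kappa\}\ge0.
\]
Consider one of the sets $\cC_{4r_0}(x)$ from Step 2. At its points where $w<\kappa$, \eqref{tP} gives $\frac12\le H(\nabla t)^p\le1$. At such points $v\approx1$ and $|\nabla v|\approx1$. Hence the matrix $\widetilde A$, equal to $v^{2-n}A$ on $\{w<\kappa\}$ and to $\mathrm{Id}$ elsewhere, is uniformly elliptic.

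Test \eqref{Psub} with $\varphi\,\Theta_j(P)$, where the $\Theta_j\ge0$ are nondecreasing Lipschitz functions increasing to $\mathbf 1_{(1-\kappa,\infty)}$. The term containing $\Theta_j'$ is nonnegative. Dropping it and letting $j\to\infty$, we find that $w$ is a supersolution for $\dv(\widetilde A\nabla\cdot)$ in $\cC_{4r_0}(x)$. By Lemma \ref{WH},
\[
\fint_{\cC_{2r_0}(x)}w\le C\inf_{\cC_{2r_0}(x)}w.
\]
For $x=y$ the infimum is at most $\varepsilon$. Moving along $[y,z]$ in steps of length at most $r_0$, we obtain $\int_{\cC_{2r_0}(z)}w\le C\varepsilon$ for every $z\in S$. A bounded number of these sets cover $S$, so $\int_Sw\le C\varepsilon$.

On the other hand, by \eqref{half}, $w=\kappa$ on a subset of $S$ of measure at least $\frac14|\cC_1|$. This is a contradiction if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of \eqref{grad}]
By Lemma \ref{WH}, $u\ge cm$ in $\cC_{3r}(x_0)$. Thus $v\le C\bar v$ there, where $\bar v=m^{-p/(n-p)}$. Let $y$ maximize the upper semicontinuous function $(3r-|x-x_0|)^pP^*(x)$ on $\overline{\cC_{3r}(x_0)}$, and put $\ell=3r-|y-x_0|>0$. Fix $\beta\in(0,1)$ with $(1-\beta)^p>1-\varepsilon$. Then
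\[
\sup_{\cC_{\beta\ell}(y)}P\le(1-\beta)^{-p}P^*(y)<Q:=\frac{P^*(y)}{1-\varepsilon}.
\]
Lemma \ref{gap} gives $\ell^pP^*(y)\le C\bar v^{\,p-1}$. By the choice of $y$,
\begin{equation}\label{Pbound}
P\le Cr^{-p}m^{-\frac{p(p-1)}{n-p}}\qquad\text{a.e. in }\cC_{2r}(x_0).
\end{equation}
Since $P\approx u^{-\frac{p(n-1)}{n-p}}(|\nabla u|^p+u^{q+1})$, this is \eqref{grad}.
\end{proof}

We can now construct cut-off functions whose gradients avoid the concentration set of $u$.

\begin{lem}\label{good}
In the setting of Theorem \ref{thmH} there is a Lipschitz function $0\le\chi\le1$, equal to $1$ in $B_r(x_0)$ and compactly supported in $B_{2r}(x_0)$, such that $|\nabla\chi|\le C/r$ and
\[
|\nabla u|^p+u^{q+1}\le C(m/r)^p\qquad\text{a.e. in }\cC\cap\{\nabla\chi\ne0\}.
\]
\end{lem}

\begin{proof}
Let $t=(u/m)^{-\frac{p-1}{n-p}}$. By \eqref{grad}, $|\nabla t|\le C/r$ in $\cC_{2r}(x_0)$. Since $n\ge N$, Lemma \ref{WH} gives $\fint_{\cC_{2r}(x_0)}t^{\frac12-N}\le C$. By Lemma \ref{sphere} and the gradient bound, $t\ge c$ on the part of $\cC$ in an annulus of width $cr$ lying strictly between $\partial B_r(x_0)$ and $\partial B_{2r}(x_0)$. There $u\le Cm$. Take for $\chi$ a radial function that drops from $1$ to $0$ across this annulus, and apply \eqref{grad}.
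\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmH}]
The first inequality in \eqref{schoen} follows from \eqref{Pbound} and $P\ge\lambda/v$. Test the equation with $\chi$ and with $u\chi$. This gives
\[
\int_{\cC}u^q\chi\le\int_{\cC}|\ba(\nabla u)||\nabla\chi|\le Cr^{N-p}m^{p-1},
\]
and then
\[
\int_{\cC}\big(H(\nabla u)^p+u^{q+1}\big)\chi\le Cr^{N-p}m^{p-1}\sup_{\cC_{2r}(x_0)}u\le Cr^{N-n}.\qedhere
\]
\end{proof}

\section{The Liouville theorem with Dirichlet and mixed boundary conditions}

In this section $D$ is of type (A) or (B), $z\in\Gamma$, and $u$ is a positive solution in $B_{\Lambda R}(z)$. Balls without an indicated center are centered at $z$. Every set used below lies within a distance $CR$ of $z$, and $\Lambda$ is chosen so large that all of them are compactly contained in $B_{\Lambda R}$.

\subsection{Comparison of infima}
Let $e=(1,0,\dots,0)$. There are a unit vector $\omega$ and $\theta\in(0,1)$ such that
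\begin{equation}\label{cone}
B_{\theta r}(x+r\omega)\subset\cC\setminus D\qquad\text{for all }x\in\overline\Omega,\ r>0.
\end{equation}
Indeed, take $\omega$ proportional to $(\omega_1,\omega')$ with $\omega'\in\cC'$ and $\omega_1>|\omega'|\operatorname{Lip}\psi$. Define
\[
m(x,r)=\inf_{B_{\theta r/2}(x+r\omega)}u,\qquad x\in\overline\Omega.
\]
For every fixed $K\ge1$ we have, with constants depending also on $K$,
\begin{equation}\label{m1}
m(x,r)\approx m(y,s)\qquad\text{if }|x-y|\le Kr\text{ and }K^{-1}\le s/r\le K.
\end{equation}
To see this, let $r'=2Kr/\theta$ and consider the polygonal path with vertices $x+r\omega$, $x+r'\omega$, $y+r'\omega$, $y+s\omega$. Its length is at most $Cr$. By \eqref{cone} it stays at a distance at least $cr$ from the complement of $\cC\setminus D$. Now apply Lemma \ref{WH} to a chain of balls along it.

Lemma \ref{WH} in $\cC_{4r}(x)$ also gives
\begin{equation}\label{m2}
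m(x,r)\approx\inf_{\cC_r(x)}u\quad\text{if }4r\le d(x),\qquad\text{and so}\qquad\underline u(x)\approx m(x,d(x)).
\end{equation}
Below, $k$ denotes a large constant exponent that may change from line to line. Iterating \eqref{m1} gives
\begin{equation}\label{m3}
m(x,r)\le C(R/r)^km(z,R)\qquad\text{for }x\in\overline\Omega\cap B_{3R},\ 0<r\le3R.
\end{equation}
Finally, we set
\[
\cE(S)=\int_{S\cap\Omega}(\underline u/d)^p,\qquad \mathcal M=R^{N-1-p}\,m(z,R)^p.
\]
Theorem \ref{thmH}, applied in $B_{\theta R}(z+R\omega)$, gives $m(z,R)^p\le CR^{p-n}$. Hence
\begin{equation}\label{Mbound}
\mathcal M\le CR^{N-1-n}.
\end{equation}

\subsection{The Rellich measure and its lower bound}
For a function $w$ we write $w^s(x)=w(x+se)$; in this subsection the superscripts $s$ and $t$ always denote translations. For a test function $\zeta$, not necessarily vanishing on $D$, put
\[
\sigma(\zeta)=\int_{\cC}\big(u^q\zeta-\ba(\nabla u)\cdot\nabla\zeta\big).
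\]
This is the flux of $u$ into $D$, and it is zero if $\zeta$ vanishes on $D$. We also put
\[
J=\Big(\frac{u^{q+1}}{q+1}-L(\nabla u)\Big)e+(\partial_1u)\,\ba(\nabla u).
\]

\begin{lem}\label{rellich}
There is a nonnegative Radon measure $\mu$ on $B_{\Lambda R}$, supported in $\overline{\cC}$, such that
\begin{equation}\label{mu}
\int\phi\,d\mu=-\int_{\cC}J\cdot\nabla\phi
\end{equation}
for all Lipschitz $\phi$ with compact support in $B_{\Lambda R}$. If moreover $0\le\phi\le1$ and $\phi$ has compact support in an open ball $B'\Subset B_{\Lambda R}$, then
\begin{equation}\label{flux}
\limsup_{t\downarrow0}\frac{\sigma(\phi u^t)}t\le C\mu(B').
\end{equation}
\end{lem}

\begin{proof}
Use the definition of $\sigma$ with $\zeta=\phi(u^s-u)$, together with $\sigma(\phi u)=0$. For small $s$ of either sign,
\[
\int_{\cC}\phi\,\cB(\nabla u^s,\nabla u)=\int_{\cC}(\phi^{-s}-\phi)L(\nabla u)+\int_{\cC}(u^s-u)\big(\ba(\nabla u)\cdot\nabla\phi-u^q\phi\big)+\sigma(\phi u^s).
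\]
The quotients $(u^s-u)/s$ tend to $\partial_1u$ in $L^p_{loc}$. After one integration by parts in $x_1$ we obtain
\begin{equation}\label{diffq}
\int_{\cC}\phi\,\cB(\nabla u^s,\nabla u)=s\int_{\cC}J\cdot\nabla\phi+\sigma(\phi u^s)+o(s).
\end{equation}
For $t>0$ we have $D-te\subset D$, so $u^{-t}$ vanishes on $D$ and $\sigma(\phi u^{-t})=0$. Thus
\begin{equation}\label{limit}
-\int_{\cC}J\cdot\nabla\phi=\lim_{t\downarrow0}\frac1t\int_{\cC}\phi\,\cB(\nabla u^{-t},\nabla u).
\end{equation}
The right-hand side is nonnegative when $\phi\ge0$, which gives the measure $\mu$.

By a change of variables and \eqref{breg},
\[
\int_{\cC}\phi\,\cB(\nabla u^t,\nabla u)\le C\int_{\cC}\phi^{-t}\,\cB(\nabla u^{-t},\nabla u).
\]
For small $t$, the function $\phi^{-t}$ is dominated by a fixed cut-off function supported in $B'$. Hence \eqref{flux} follows from \eqref{limit} and from \eqref{diffq} with $s=t$.
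\end{proof}

\begin{lem}\label{lower}
There is a constant $C_1$ such that, for $y\in\Gamma\cap B_{3R}$ and $0<r\le R$,
\[
r^{N-1-p}\,m(y,r)^p\le C\mu(B_{C_1r}(y)).
\]
\end{lem}

\begin{proof}
Both sides transform in the same way under the scaling of \eqref{main}, so we take $r=1$. Let
\[
K=\overline{B_{\theta/2}(y+\omega)},\qquad Z=B_3(y),\qquad s_0=4+3\operatorname{Lip}\psi.
\]
Then $D-s_0e$ does not meet $\overline Z$. For $0\le s\le s_0$, let $I(s)$ be the minimum of $\int_{\cC}L(\nabla g)$ among the functions $g\in W^{1,p}(\cC)$ that equal $1$ on $K$, vanish outside $Z$, and vanish on $D-se$. Let $g_s$ be the minimizer. Then $0\le g_s\le1$, and $I(s)\le C$ by \eqref{cone}. Call a bounded function in $W^{1,p}(\cC)$ \emph{$s$-admissible} if it vanishes on $K$, outside $Z$, and on $D-se$. Such a function can be used in the equations of both $g_s$ and $u^s$.

\emph{Step 1: $I(0)-I(s_0)\ge c$.} The function $g_{s_0}$ is the capacitary potential of $K$ in $\cC\cap Z$, so it is a supersolution there. By Lemma \ref{WH}, $g_{s_0}\ge c$ in $\cC_2(y)$. Thus $g_{s_0}-g_0$ vanishes on $K$ and is at least $c$ on $D\cap B_1(y)$.

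For type (A) the last set contains $\cC\cap B_c(y-e/2)$, which has volume at least a positive constant. For type (B) it contains $\partial\cC\cap B_c(y-e/2)$, which has area at least a positive constant. The Poincar\'e inequality in $\cC_2(y)$, combined with the trace inequality for type (B), gives $\int_{\cC}|\nabla(g_{s_0}-g_0)|^p\ge c$. Since $g_0-g_{s_0}$ is $s_0$-admissible,
\[
I(0)-I(s_0)=\int_{\cC}\cB(\nabla g_0,\nabla g_{s_0})\ge c.
\]
Here we used \eqref{breg} and, when $p<2$, H\"older's inequality and the bound $I\le C$.

\emph{Step 2: comparison of fluxes.} By \eqref{m1}, $u^s\ge m_0:=c\,m(y,1)$ on $K$ for $0\le s\le s_0$. Hence $(m_0g_s-u^s)_+$ is $s$-admissible, and testing with it gives
\[
w:=u^s-m_0g_s\ge0\qquad\text{in }\cC\cap Z.
\]
Let $\zeta\ge0$ be a test function that vanishes on $K$ and outside $Z$. Since $w$ vanishes on $D-se$, the function $\zeta_j=\min\{\zeta,jw\}$ is $s$-admissible. With $W=\ba(\nabla u^s)-\ba(m_0\nabla g_s)$ we get
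\[
\int_{\cC}W\cdot\nabla\zeta_j=\int_{\cC}(u^s)^q\zeta_j\le\int_{\cC}(u^s)^q\zeta.
\]
As $W\cdot\nabla w\ge0$, the left-hand side is at least $\int_{\{jw>\zeta\}}W\cdot\nabla\zeta$. This tends to $\int_{\cC}W\cdot\nabla\zeta$ as $j\to\infty$, because $W=0$ a.e.\ on $\{w=0\}$. Therefore
\begin{equation}\label{fluxcomp}
-m_0^{p-1}\int_{\cC}\ba(\nabla g_s)\cdot\nabla\zeta\le\sigma(\zeta^{-s}).
\end{equation}
The same argument with $w=u$ and $W=\ba(\nabla u)$ shows that $\sigma(\zeta)\ge0$ for every test function $\zeta\ge0$.

\emph{Step 3: sliding.} Let $0\le s<s+t\le s_0$ and $\zeta=(g_{s+t}-g_s)_+$. The function $(g_s-g_{s+t})_+$ is $s$-admissible. By the convexity of $L$,
\[
I(s)-I(s+t)\le\int_{\cC}\ba(\nabla g_s)\cdot\nabla(g_s-g_{s+t})=-\int_{\cC}\ba(\nabla g_s)\cdot\nabla\zeta.
\]
Put $C_1=s_0+4$. Fix a cut-off function $\phi$ with compact support in $B_{C_1}(y)$ that equals $1$ in $B_{s_0+3}(y)$. Since $m_0\zeta\le m_0g_{s+t}\le u^{s+t}$, we have $m_0\zeta^{-s}\le\phi u^t$. By \eqref{fluxcomp} and the positivity of $\sigma$,
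\[
m_0^p\big(I(s)-I(s+t)\big)\le\sigma(\phi u^t).
\]
The right-hand side does not depend on $s$. Take $t=s_0/j$ and sum over $s=0,t,\dots,(j-1)t$. By Step 1 we get $c\,m_0^p\le s_0\,\sigma(\phi u^t)/t$. Let $j\to\infty$ and apply \eqref{flux}.
\end{proof}

\subsection{The upper bound}
In the next estimate the energy of $u$ does not appear.

\begin{lem}\label{upper}
If $R\le\rho<\rho+h\le2R$, then
\[
\mu(B_\rho)\le\frac Ch\,\cE(B_{\rho+h})+C(R/h)^k\mathcal M.
\]
\end{lem}

\begin{proof}
Let $\ell=\min\{d,h\}$, which is $1$-Lipschitz. By Vitali's lemma there are points $x_i\in\Omega\cap B_{3R}$ such that, with $r_i=\ell(x_i)/20$, the balls $B_{r_i}(x_i)$ cover $\Omega\cap B_{3R}$ and the balls $B_{r_i/5}(x_i)$ are disjoint. We have $\ell\approx r_i$ in $B_{2r_i}(x_i)$. So these doubled balls have bounded overlap and form a locally finite family in $\Omega$.

The ball $B_{4r_i}(x_i)$ does not meet $D$. Let $\chi_i$ be the cut-off function given there by Lemma \ref{good}. By \eqref{m2},
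\begin{equation}\label{Jgood}
|J|\le C\big(m(x_i,r_i)/r_i\big)^p\qquad\text{a.e. in }\cC\cap\{\nabla\chi_i\ne0\}.
\end{equation}

Let $0\le\phi\le1$ equal $1$ in $B_{\rho+h/3}$ and $0$ outside $B_{\rho+h/2}$, with $|\nabla\phi|\le6/h$. Define
\[
\widetilde\phi=\frac{\sum_i\phi(x_i)\chi_i}{\sum_i\chi_i}\quad\text{in }\Omega\cap B_{3R},\qquad\widetilde\phi=\phi\quad\text{in the rest of }\overline{\cC}.
\]
The denominator is at least $1$. Since $2r_i\le h/10$, the function $\widetilde\phi\ge0$ equals $1$ in $B_\rho$ and vanishes outside $B_{\rho+3h/5}$. On the support of $\chi_i$ we have $|\phi(x_i)-\widetilde\phi|\le Cr_i/h$. Hence, in $\Omega\cap B_{3R}$,
\[
|\widetilde\phi-\phi|\le\frac{Cd}h,\qquad|\nabla\widetilde\phi|=\frac{\big|\sum_i(\phi(x_i)-\widetilde\phi)\nabla\chi_i\big|}{\sum_i\chi_i}\le\frac Ch\sum_ir_i|\nabla\chi_i|\le\frac Ch.
\]
Thus $\widetilde\phi$ is Lipschitz on the convex set $\overline{\cC}$, and we may use a Lipschitz extension of it in \eqref{mu}.

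Only balls $B_{2r_i}(x_i)$ contained in $B_{\rho+h}$ contribute to $\nabla\widetilde\phi$. Summing over these and using \eqref{Jgood} and \eqref{m1}, we find
\[
\mu(B_\rho)\le\int_{\cC}|J||\nabla\widetilde\phi|\le\frac Ch\sum_ir_i^{N-p}m(x_i,r_i)^p\le\frac Ch\int_{\Omega\cap B_{\rho+h}}\Big(\frac{m(x,\ell(x))}{\ell(x)}\Big)^pdx.
\]
Now apply \eqref{m2} where $d\le h$, and \eqref{m3} where $d>h$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{Mbound} it suffices to prove
\begin{equation}\label{goal}
\cE(B_R\cap\{d_\Gamma<\delta\})\le C\delta\,R^{N-1-p}m(z,R)^p,\qquad0<\delta\le R.
\end{equation}
We first derive \eqref{goal} from the following property: there is a constant $c_0\in(0,\frac14)$ such that, for $x\in\Omega$ within a distance $CR$ of $z$,
\begin{equation}\label{F}
\cE\big(B_{c_0\varrho}(x)\big)\le C\varrho^{N-p}m(x,\varrho)^p,\qquad\text{where }\varrho=d_\Gamma(x).
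\end{equation}

\emph{Step 1: \eqref{F} implies \eqref{goal}.} Let $\rho\le2R$, $\delta\le R$ and $s=2^{-j}\delta$ with $j\ge0$. Let $\{y_i\}$ be a maximal $s$-separated subset of $\Gamma\cap B_{\rho+s}$. The balls $B_{2s}(y_i)$ cover the layer
\[
S_j=\Omega\cap B_\rho\cap\{s/2\le d_\Gamma<s\}.
\]
Each set $S_j\cap B_{2s}(y_i)$ is covered by a bounded number of the balls in \eqref{F}. By \eqref{m1}, Lemma \ref{lower} and the bounded overlap of the balls $B_{C_1s}(y_i)$,
\[
\cE(S_j)\le C\sum_is^{N-p}m(y_i,s)^p\le Cs\sum_i\mu(B_{C_1s}(y_i))\le Cs\,\mu(B_{\rho+C_2\delta}),
\]
where $C_2=C_1+1$. Summing over $j$ gives
\begin{equation}\label{layer}
\cE(B_\rho\cap\{d_\Gamma<\delta\})\le C\delta\,\mu(B_{\rho+C_2\delta}).
\end{equation}
The set $\Omega\cap B_{2R}\cap\{d_\Gamma\ge\delta\}$ is covered by at most $C(R/\delta)^N$ of the balls in \eqref{F}, with centers in this set. So \eqref{m3} gives
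\begin{equation}\label{outer}
\cE(B_{2R}\cap\{d_\Gamma\ge\delta\})\le C(R/\delta)^kR\,\mathcal M.
\end{equation}

Insert \eqref{layer} and \eqref{outer} in Lemma \ref{upper}, with $\delta=\eta h$ and $\eta\le1/C_2$. The contribution of \eqref{layer} is at most $C\eta\,\mu(B_{\rho+2h})$. Fixing $\eta$ small, we obtain
\[
\mu(B_\rho)\le\tfrac12\mu(B_{\rho+2h})+C(R/h)^k\mathcal M\qquad\text{whenever }R\le\rho<\rho+2h\le2R.
\]
Since $\mu(B_{2R})<\infty$, the standard iteration lemma \cite[Lemma 6.1]{Gi} yields $\mu(B_R)\le C\mathcal M$. Apply this with $(1+C_2)R$ in place of $R$. Together with \eqref{m1} and \eqref{layer}, it proves \eqref{goal}.

\emph{Step 2: type {\rm(A)}.} In $\Omega$ we have $d(x)\le d_\Gamma(x)\le x_1-\psi(x')\le Cd(x)$. So \eqref{F} follows from \eqref{m1} and \eqref{m2}, and \eqref{goal} holds for type (A). We denote by $\Lambda_A$ the value of $\Lambda$ obtained in this case.

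\emph{Step 3: type {\rm(B)}.} We verify \eqref{F}, with $c_0$ to be chosen. If $d(x)\ge2c_0\varrho$, then $d\approx\varrho$ in $B_{c_0\varrho}(x)$, and \eqref{F} again follows from \eqref{m1} and \eqref{m2}.

Otherwise there is $y\in D$ with $|x-y|<2c_0\varrho$. Since $(\psi(y'),y')\in\Gamma$, we have $\psi(y')-y_1\ge d_\Gamma(y)\ge\varrho/2$. Therefore
\[
\partial\cC\cap B_{c_1\varrho}(y)\subset D,\qquad c_1=\frac1{2+2\operatorname{Lip}\psi}.
\]
Extend $u$ by zero outside $\cC$. In $B_{c_1\varrho}(y)$ it is then a positive solution of \eqref{main} for the cone $\R^N$ and the Dirichlet set $\R^N\setminus\cC$. For type (B) we have $\overline\Omega=\overline{\cC}$, so \eqref{cone} shows that $\R^N\setminus\cC$ is a Lipschitz subgraph in the direction $\omega$. After a rotation, the new problem is thus of type (A).

The new problem satisfies \eqref{cone} with the same $\omega$ and $\theta$, so it has the same function $m$. It also has the same $d$ and $\underline u$ in $\cC_{c_1\varrho/2}(y)$. We may assume that its constant $\Lambda_A$ is at least $2$, and we choose $c_0$ so that $3c_0\Lambda_A\le c_1$. Apply Step 2 to it, with center $y$ and with $\delta=R=3c_0\varrho$. This gives
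\[
\cE(B_{c_0\varrho}(x))\le\cE(B_{3c_0\varrho}(y))\le C\varrho^{N-p}m(y,3c_0\varrho)^p\le C\varrho^{N-p}m(x,\varrho)^p.
\]
So \eqref{F} holds, and Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Suppose that $u\not\equiv0$. Since $\cC\setminus D$ is connected, Lemma \ref{WH} shows that $u$ is positive and that $\underline u>0$ in $\Omega$. Fix $z\in\Gamma$ and apply Theorem \ref{thmB} with $\delta=1$ and $R\ge1$. Since $n\ge N$,
\[
0<\int_{\Omega\cap B_1(z)}\Big(\frac{\underline u}d\Big)^p\le CR^{N-1-n}\le\frac CR.
\]
Letting $R\to\infty$ gives a contradiction.
\end{proof}

\end{document}
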